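# Sun-reflexivity for delay equations by averaging and interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spek, Kuznetsov and van Gils proved that $C([-h,0];Y)$ is sun-reflexive for the shift semigroup of an abstract delay equation if and only if the Banach space $Y$ is reflexive. We give a one-page proof from the definitions. It uses no generators, resolvents, representations of dual spaces or measure theory, and it applies to every strongly continuous semigroup that translates histories. An independent appendix gives short proofs of their theorems on the essential spectrum, eigenvalues and resolvent.

## 1. The theorem

Let $Y$ be a real or complex Banach space, let $h>0$, and give $X=C([-h,0];Y)$ the supremum norm. Let $T$ be a strongly continuous semigroup on $X$. We write $fU$ for the composition of a functional $f$ with an operator $U$, so that $fU=U^*f$.

The *sun dual* is
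$$
X^\odot=\{f\in X^*:\ \|fT(s)-f\|\to0\text{ as }s\downarrow0\}.
$$
By the semigroup law and the local boundedness of $\|T(s)\|$, this is a closed subspace of $X^*$, and for $f\in X^\odot$ the orbit $s\mapsto fT(s)$ is a continuous curve in $X^\odot$.

Repeating the construction gives $X^{\odot\odot}$. It consists of those $\xi\in(X^\odot)^*$ for which
$$
\omega_\xi(s):=\sup_{f\in X^\odot,\ \|f\|\le1}|\xi(fT(s)-f)|\longrightarrow0\qquad(s\downarrow0).
$$
The canonical map $(j\varphi)(f)=f(\varphi)$ sends $X$ into $X^{\odot\odot}$, because $\omega_{j\varphi}(s)\le\|T(s)\varphi-\varphi\|$. The space $X$ is *sun-reflexive* if $jX=X^{\odot\odot}$.

**Theorem 1.** *Let $T$ be a strongly continuous semigroup on $X$ such that*
$$
(T(s)\varphi)(\theta)=\varphi(\theta+s)\qquad\text{whenever }-h\le\theta\le\theta+s\le0. \tag{1}
$$
*Then $X$ is sun-reflexive with respect to $T$ if and only if $Y$ is reflexive.*

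Let $S$ be any strongly continuous semigroup on $Y$, with generator $B$. The shift semigroup
$$
(T_0(s)\varphi)(\theta)=
\begin{cases}
\varphi(\theta+s),&\theta+s\le0,\\
S(\theta+s)\varphi(0),&\theta+s>0
\end{cases}
$$
satisfies (1). The case $T=T_0$ of Theorem 1 is exactly Theorem 12 of Spek, Kuznetsov and van Gils [SKG], the new result singled out in both their overview and their discussion.

## 2. Previous work and what is new

The case $Y=\mathbb R^n$ is classical [DGVW]. For $B=0$, van Gils, Janssens, Kuznetsov and Visser [GJKV, §2.2] note that $X^{\odot\odot}\cong C([-h,0];Y^{**})$, citing the tensor product theory of Greiner and van Neerven [GN]. Janssens [J] proved that $X^\odot\cong Y^\odot\times L^1([0,h];Y^*)$ for general $B$, and remarked that sun-reflexivity fails when $Y$ is not reflexive.

The only proof of the full equivalence that I know in the literature is that of [SKG]. With $A_0$ the generator of $T_0$, it rests on:

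- the representation of $X^*$ by vector functions of bounded variation, and a computation of $A_0^*$ using the Bartle integral;
- Janssens's theorem, and a computation of $A_0^\odot$;
- the Radon–Nikodym property of reflexive spaces, and the resulting duality of Bochner spaces;
- a computation of $A_0^{\odot*}$, using the embedding $Y^{\odot\odot}\to Y^{**}$ and a vector-valued integration by parts.

Another route is through de Pagter's theorem [dP], which builds on work of Phillips [P]: a space is sun-reflexive if and only if the resolvent of the generator is weakly compact. After proving that criterion, one must still show that this particular resolvent is weakly compact exactly when $Y$ is reflexive.

**What is new** is a direct proof that needs none of these results. It uses only the uniform boundedness principle, the Hahn–Banach formula for the norm, Riemann integrals of continuous functions, and the fact that a finite power of a reflexive space is reflexive.

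The proof never uses the rule by which a history is extended past time $0$. So it also covers, for example, linear neutral equations whenever they define a strongly continuous semigroup on $X$. I have not seen the theorem stated in this generality.

The two devices are classical. Time averages are a standard tool for semigroups [EN], and interpolation on a finite grid is the idea behind the Arzelà–Ascoli theorem. The compactness criteria of Phillips and de Pagter motivated combining them.

## 3. Proof of Theorem 1

### Averaging

Put $C=\sup_{0\le s\le2h}\|T(s)\|<\infty$. For $0<t\le h$ define
$$
M_t\varphi=\frac1t\int_0^tT(r)\varphi\,dr .
$$
Then $\|M_t\|\le C$, the operator $M_t$ commutes with each $T(s)$, and
$$
T(s)M_t\varphi-M_t\varphi=\frac1t\int_t^{t+s}T(r)\varphi\,dr-\frac1t\int_0^sT(r)\varphi\,dr .
$$
Hence
$$
\|M_tT(s)-M_t\|=\|T(s)M_t-M_t\|\le 2Cs/t\qquad(0\le s\le h). \tag{2}
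$$
In particular,
$$
fM_t\in X^\odot\qquad\text{for every }f\in X^*. \tag{3}
$$
It follows that
$$
\|M_t\varphi\|=\sup_{f\in X^*,\ \|f\|\le1}|(j\varphi)(fM_t)|\le C\|j\varphi\|.
$$
Letting $t\downarrow0$ gives $\|\varphi\|\le C\|j\varphi\|$. Thus $jX$ is closed in $(X^\odot)^*$.

### If $X$ is sun-reflexive, then $Y$ is reflexive

Let $M=M_{h/2}$, and let $\bar y\in X$ be the constant function with value $y$. Define bounded operators $E:Y\to X$ and $Q:X\to Y$ by
$$
Ey=M\bar y,\qquad Q\varphi=(M\varphi)(-h).
$$
The vector $QEy$ is the average of $(T(r+r')\bar y)(-h)$ over $r,r'\in[0,h/2]$. So $QEy=y$ by (1).

Let $\eta\in Y^{**}$, and define $\xi(f)=\eta(fE)$ for $f\in X^\odot$. By (2),
$$
\omega_\xi(s)\le\|\eta\|\,\|T(s)E-E\|\to0 .
$$
So $\xi\in X^{\odot\odot}$, and by assumption $\xi=j\varphi$ for some $\varphi\in X$. For every $y^*\in Y^*$ we have $y^*Q\in X^\odot$ by (3), and therefore
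$$
\eta(y^*)=\eta(y^*QE)=\xi(y^*Q)=y^*(Q\varphi).
$$
Thus $\eta$ is evaluation at $Q\varphi\in Y$, and $Y$ is reflexive.

### If $Y$ is reflexive, then $X$ is sun-reflexive

Let $\xi\in X^{\odot\odot}$ and $\varepsilon>0$. Choose $t\in(0,h]$ such that $\omega_\xi\le\varepsilon$ on $[0,t]$, and now put $M=M_t$. For $f\in X^\odot$, the functional $fM$ is the average over $[0,t]$ of the continuous curve $s\mapsto fT(s)$ in $X^\odot$. Hence
$$
|\xi(f-fM)|\le\varepsilon\|f\|. \tag{4}
$$

Divide $[-h,0]$ into $n$ equal intervals. Let $U:X\to Y^{n+1}$ take the values at the nodes, and let $V:Y^{n+1}\to X$ be piecewise linear interpolation. By (1) and (2), the function $M\varphi$ is Lipschitz with constant $2C\|\varphi\|/t$. So we can fix $n$ so large that
$$
\|M-VUM\|\le\frac{2Ch}{tn}\le\varepsilon. \tag{5}
$$

By (3), the map $z^*\mapsto\xi(z^*UM)$ is a well-defined bounded functional on $(Y^{n+1})^*$. Since $Y^{n+1}$ is reflexive, it is evaluation at some $z\in Y^{n+1}$. Taking $z^*=fV$ gives $f(Vz)=\xi(fVUM)$. By (4) and (5), every $f\in X^\odot$ with $\|f\|\le1$ satisfies
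$$
|\xi(f)-f(Vz)|\le|\xi(f-fM)|+|\xi(fM-fVUM)|\le\varepsilon(1+\|\xi\|).
$$
That is, $\|\xi-j(Vz)\|\le\varepsilon(1+\|\xi\|)$. Since $\varepsilon$ is arbitrary and $jX$ is closed, $\xi\in jX$. ∎

## Appendix. The spectral theorems of [SKG]

This appendix is independent of Theorem 1. It reproves Theorems 27, 36 and 37 of [SKG], which supply the spectral input to their Hopf bifurcation computation. That computation itself is not revisited.

Scalars are now complex. Let $L:X\to Y$ be bounded and linear; in [SKG] it is the derivative $DG(0)$ of the nonlinearity. The solution semigroup of $\dot u(t)=Bu(t)+Lu_t$ has generator [EN, Theorem VI.6.1]
$$
A\varphi=\varphi',\qquad D(A)=\{\varphi\in C^1([-h,0];Y):\ \varphi(0)\in D(B),\ \varphi'(0)=B\varphi(0)+L\varphi\}.
$$
Write $e_z(\theta)=e^{z\theta}$. For fixed $z\in\mathbb C$, following [EN, §VI.6], put
$$
Kq=L(e_zq),\qquad \Delta=z-B-K,
$$
$$
(H\psi)(\theta)=\int_\theta^0e^{z(\theta-s)}\psi(s)\,ds,\qquad W\psi=\psi(0)+LH\psi .
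$$
The solutions of $z\varphi-\varphi'=\psi$ are $\varphi=e_zq+H\psi$ with $q\in Y$. Such a function lies in $D(A)$ exactly when $q\in D(B)$ and $\Delta q=W\psi$. Therefore
$$
\ker(z-A)=e_z\ker\Delta,\qquad \operatorname{ran}(z-A)=W^{-1}(\operatorname{ran}\Delta). \tag{6}
$$

### A.1. The essential spectrum

As in [SKG], $\sigma_{\rm ess}(A)$ is the set of $z$ for which $z-A$ is not Fredholm. A closed operator is Fredholm exactly when its kernel has finite dimension and its range has finite codimension. This property is preserved by compact perturbations [K, §IV.5].

**Proposition 2** ([SKG, Theorem 27]). *If $L$ is compact, then $\sigma_{\rm ess}(A)=\sigma_{\rm ess}(B)$.*

*Proof.* For positive integers $n$ we have $\|H(e_ny)\|\le e^{|z|h}\|y\|/n$. So $y\mapsto W(e_ny)=y+LH(e_ny)$ is invertible for large $n$, and $W$ is onto. By (6), the operators $z-A$ and $\Delta$ then have isomorphic kernels and cokernels. Finally, $\Delta$ differs from $z-B$ by the compact operator $K$. ∎

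### A.2. Eigenvalues and resolvent of the neural field

In the neural field model, $Y=C[-1,1]$ and $Bq=dq''-\alpha q$ with $d>0$. The domain of $B$ consists of the $C^2$ functions with $q'(\pm1)=0$. Moreover,
$$
(Kq)(x)=\sum_{j=1}^Nc_j\int_{-1}^1e^{-k_j|x-s|}q(s)\,ds,
$$
where the constants $c_j$ and $k_j$ depend on $z$. We make the assumptions of [SKG]: the polynomial
$$
P(\rho)=(\alpha+z-d\rho^2)\prod_{i=1}^N(k_i^2-\rho^2)-2\sum_{j=1}^Nc_jk_j\prod_{i\ne j}(k_i^2-\rho^2)
$$
has $2(N+1)$ distinct roots $\pm\rho_1,\dots,\pm\rho_{N+1}$, and no $k_j$ is among them. Then $0$ is not a root. Also $k_j\neq0$, since $k_j=0$ would give $P(0)=0$.

Let $\Lambda=\operatorname{diag}(\rho_1,\dots,\rho_{N+1})$, $D=\operatorname{diag}(k_1,\dots,k_N,0)$ and $\mathbf e=(1,\dots,1,0)^{\mathsf T}$. Let $\hat Q$ be the square matrix whose $m$th column is
$$
\big((k_1^2-\rho_m^2)^{-1},\dots,(k_N^2-\rho_m^2)^{-1},1\big)^{\mathsf T}.
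$$
The matrices called $S^{z,even}$ and $S^{z,odd}$ in [SKG] are
$$
S_e=\hat Q\Lambda\sinh\Lambda+D\hat Q\cosh\Lambda,\qquad
S_o=\hat Q\Lambda\cosh\Lambda+D\hat Q\sinh\Lambda .
$$
For vectors, or vector functions, $a$ and $b$, put
$$
p_{a,b}(x)=\sum_{m=1}^{N+1}\big(a_m\cosh\rho_mx+b_m\sinh\rho_mx\big).
$$

**Proposition 3** ([SKG, Theorems 36 and 37]).

1. *The number $z$ is an eigenvalue of $A$ if and only if $\det S_e\det S_o=0$. The eigenspace consists of the functions $e_zp_{a,b}$ with constant $a\in\ker S_e$ and $b\in\ker S_o$.*

2. *Suppose $z$ is in the resolvent sets of both $A$ and $B$. Given $y\in Y$, put $r=(z-B)^{-1}y$ and $g(x)=r(x)(\hat Q\Lambda)^{-1}\mathbf e$. The unique solution of $\Delta q=y$ is $q=r+p_{a,b}$, where*
$$
\begin{aligned}
a(x)&=\frac12\int_{-1}^1\big(\operatorname{sgn}(x-s)\sinh(\Lambda s)+S_e^{-1}S_o\cosh(\Lambda s)\big)g(s)\,ds,\\
b(x)&=-\frac12\int_{-1}^1\big(\operatorname{sgn}(x-s)\cosh(\Lambda s)+S_o^{-1}S_e\sinh(\Lambda s)\big)g(s)\,ds .
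\end{aligned}
$$

Exponential kernels are Green's functions, a standard fact in neural field theory that also underlies [DGJKV] and [SKG]. Those papers eliminate the integrals and substitute the solution of a high-order equation back into the integral equation. We keep the integrals as unknowns, which makes the substitution unnecessary.

*Proof.* For $q\in Y$, differentiation shows that $v=(2k_j)^{-1}\int_{-1}^1e^{-k_j|\cdot-s|}q(s)\,ds$ solves
$$
v''=k_j^2v-q,\qquad v'(\pm1)\pm k_jv(\pm1)=0 .
$$
It is the only solution, because no nonzero combination of $e^{k_jx}$ and $e^{-k_jx}$ satisfies both boundary conditions.

Fix $r\in Y$ and apply this with $q=p+r$. The solutions $p\in D(B)$ of
$$
(z-B)p=K(p+r) \tag{7}
$$
then correspond bijectively to the solutions $u=(v_1,\dots,v_N,p)^{\mathsf T}$ of
$$
u''=\Gamma u-r\mathbf e,\qquad u'(\pm1)\pm Du(\pm1)=0, \tag{8}
$$
where
$$
(\Gamma u)_j=k_j^2v_j-p\quad(j\le N),\qquad
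(\Gamma u)_{N+1}=\frac1d\Big((\alpha+z)p-2\sum_{j=1}^Nc_jk_jv_j\Big).
$$

The equations $P(\rho_m)=0$ give $\Gamma\hat Q=\hat Q\Lambda^2$. The columns of $\hat Q$ are thus eigenvectors for distinct eigenvalues, so $\hat Q$ is invertible. We may therefore change variables from $(u,u')$ to $(a,b)$ by
$$
u=\hat Q\big(\cosh(\Lambda x)a+\sinh(\Lambda x)b\big),\qquad
u'=\hat Q\Lambda\big(\sinh(\Lambda x)a+\cosh(\Lambda x)b\big).
$$
The last component of $u$ is $p=p_{a,b}$. With $g=r(\hat Q\Lambda)^{-1}\mathbf e$, problem (8) becomes
$$
a'=\sinh(\Lambda x)g,\qquad b'=-\cosh(\Lambda x)g,\qquad S_ea(\pm1)\pm S_ob(\pm1)=0. \tag{9}
$$

For $r=0$, equation (7) is $\Delta p=0$, and (9) says that $a,b$ are constant with $S_ea=S_ob=0$. Together with (6), this proves part 1.

For $r=(z-B)^{-1}y$, equation (7) is $\Delta(r+p)=y$. The differential equations in (9) give
$$
\begin{aligned}
a(x)&=a^c+\frac12\int_{-1}^1\operatorname{sgn}(x-s)\sinh(\Lambda s)g(s)\,ds,\\
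b(x)&=b^c-\frac12\int_{-1}^1\operatorname{sgn}(x-s)\cosh(\Lambda s)g(s)\,ds
\end{aligned}
$$
with constant vectors $a^c,b^c$. The sum and difference of the two boundary conditions in (9) read
$$
S_ea^c=\tfrac12S_o\int_{-1}^1\cosh(\Lambda s)g(s)\,ds,\qquad
S_ob^c=-\tfrac12S_e\int_{-1}^1\sinh(\Lambda s)g(s)\,ds .
$$
Since $z$ is not an eigenvalue of $A$, part 1 shows that $S_e$ and $S_o$ are invertible. This proves part 2. ∎
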